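\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hT}{\widehat T}
\newcommand{\bfone}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kingman for non-singular $\Z^d$-actions]
{Ratio ergodic theorems: Kingman for non-singular $\Z^d$-actions,
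with fluctuation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a ratio version of Kingman's subadditive ergodic theorem for all
non-singular actions of $\Z^d$ on a $\sigma$-finite measure space, along the
balls of any norm. It follows from a universal estimate for non-negative
super-additive sequences: the points at which the ratio crosses a given
interval at $k$ separate scales have a mass exponentially small in $k$.
For a single measure-preserving transformation the separation of scales can
be dropped. For Euclidean balls in dimension at least two it cannot.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hopf's ratio ergodic theorem~\cite{Hopf} and Kingman's subadditive ergodic
theorem~\cite{Kingman} have a common extension. Let $T$ be a conservative
transformation preserving a $\sigma$-finite measure, let $(a_n)$ be
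subadditive with $a_1^+$ integrable, and let $g$ be positive and integrable.
Rugh and Thomine~\cite{RT} showed that $a_n/\sum_{k<n} g\circ T^k$ converges
almost everywhere, and identified the limit. When $\frac1n\int a_n$ is bounded
below, this goes back to Akcoglu and Sucheston~\cite{AS}, who worked with
Markov operators; see also~\cite{Sato}.

\smallskip

In several parameters, the two theorems have been extended separately.
The subadditive theorem of Akcoglu and Krengel~\cite{AK}, like its versions
for amenable groups~\cite{DGZ}, normalizes by the volume, which suits finite
invariant measures. The ratio theorem fails along the cubes $[0,n]^d$ when
$d\geq2$ (Brunel and Krengel, see~\cite{Krengel}). It was proved along centred
cubes by Feldman~\cite{Feldman} when the generators are conservative, and along
the balls of any norm by Hochman~\cite{HoRatio} for free ergodic non-singular
actions. These results, and their extensions to rectangles~\cite{DJ} and to
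Heisenberg groups~\cite{Jarrett}, concern additive sequences only.

\smallskip

On probability spaces, convergence has also been made quantitative.
Universal exponential bounds on the number of fluctuations are due to
Ivanov~\cite{Ivanov} for Birkhoff's theorem, to Kalikow and Weiss~\cite{KW} for
$\Z^d$-actions, and to Hochman~\cite{HoUp} for Kingman's theorem;
see~\cite{Gabor,Moriakov} for other groups. All of them assume that the measure
is preserved, and normalize by the volume.

\smallskip

Here we prove the subadditive ratio theorem for every non-singular
$\Z^d$-action, together with an exponential fluctuation bound.
The difficulty is that orbits now carry arbitrary weights. The covering
arguments of~\cite{AK,HoUp,KW} use the doubling and F{\o}lner properties of the
counting measure, and for the weights neither holds in any uniform way.

\smallskip

Let $(X,\cB,\mu)$ be a $\sigma$-finite measure space, and $(T^u)_{u\in\Z^d}$
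an action by measurable maps which preserve the null sets of $\mu$.
We do not ask that it be conservative, free or ergodic. Put
\[
 \omega_u:=\frac{{\rm d}(\mu\circ T^u)}{{\rm d}\mu},
 \qquad \hT^u f:=\omega_u\cdot f\circ T^u .
\]
The operators $\hT^u$ preserve integrals, and $\hT^u\hT^v=\hT^{u+v}$.
If $\mu$ is invariant, then $\hT^uf=f\circ T^u$.
Fix any norm $\|\cdot\|$ on $\R^d$, and set for $n\in\N=\{0,1,\dots\}$:
\[
 B_n:=\{u\in\Z^d:\|u\|\leq n\},\qquad S_nf:=\sum_{u\in B_n}\hT^uf .
\]
Throughout, $g\in\Lbb^1(X,\mu)$ is positive almost everywhere, and $\mu_g$ is
the finite measure $g\dd\mu$.

\begin{definition}\label{def:sub}
A sequence $(a_n)_{n\geq0}$ of measurable functions $X\to[-\infty,+\infty)$ is
\emph{subadditive} if
\[
 a_n\leq\sum_i\hT^{u_i}a_{n_i}\quad\text{almost everywhere}
\]
whenever $B_n$ is the disjoint union of the sets $u_i+B_{n_i}$.
Single points are allowed as pieces, since $B_0=\{0\}$.
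A sequence is \emph{super-additive} if its opposite is subadditive.
\end{definition}

Any equivariant process indexed by the finite subsets of $\Z^d$, and
subadditive under disjoint unions, restricts to such a sequence. For the
supremum norm, so do the processes indexed by boxes of~\cite{AK}.

\begin{theorem}[A Kingman ratio theorem for $\Z^d$-actions]\label{thm:Kingman}
Let $(a_n)_{n\geq0}$ be subadditive, with $a_0^+\in\Lbb^1(X,\mu)$. Then
\[
 h:=\lim_{n\to\infty}\frac{a_n}{S_ng}\in[-\infty,+\infty)
\]
exists almost everywhere and is invariant under the action.
For every invariant $A\in\cB$,
\[
 \int_A hg\dd\mu=\lim_{n\to\infty}\frac1{|B_n|}\int_A a_n\dd\mu
 \in[-\infty,+\infty).
\]
For the supremum norm, the last limit is also the infimum over $n$.
\end{theorem}

The case $a_n=S_nf$ gives the ratio theorem of~\cite{HoRatio} for
$\Z^d$-actions, which our proof does not use.

\smallskip

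Let $0<\alpha<\beta$, and write $\gamma:=1-\alpha/\beta$. A sequence $(R_n)$ has
\emph{$k$ downcrossings} of $(\alpha,\beta)$ if there are
$1\leq n_1<\dots<n_{2k}$ with $R_{n_j}\geq\beta$ for odd $j$ and
$R_{n_j}\leq\alpha$ for even $j$. It has $k$ \emph{separated} downcrossings if
one can also arrange that $n_{j+1}\geq2n_j$ for all $j$. A sequence in
$[0,+\infty]$ without a limit has arbitrarily many separated downcrossings of
some such interval with rational endpoints. The next result is therefore a
quantitative form of convergence along the full sequence of radii.

\begin{theorem}[Fluctuations of the ratio]\label{thm:fluct}
There are $C,c>0$, depending only on $d$, such that for every non-negative
super-additive sequence $(b_n)_{n\geq0}$, all $0<\alpha<\beta$ and all $k\geq1$,
\[
 \mu_g\Big\{\frac{b_n}{S_ng}\text{ has $k$ separated downcrossings of }
 (\alpha,\beta)\Big\}\leq Ce^{-c\gamma^3k}\,\mu_g(X).
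\]
\end{theorem}

No integrability of $(b_n)$ is needed. We know of no earlier proof of
Theorem~\ref{thm:Kingman} for $d\geq2$, and in these dimensions
Theorem~\ref{thm:fluct} appears to be new even for $b_n=S_nf$.
In the setting of~\cite{RT}, the same method counts all downcrossings.

\begin{theorem}[One transformation]\label{thm:one}
There are absolute constants $C,c>0$ with the following property.
Let $T$ preserve the $\sigma$-finite measure $\mu$; it need not be invertible
or conservative. Let $b_n:X\to[0,+\infty]$, $n\geq1$, be measurable, with
$b_{n+m}\geq b_n+b_m\circ T^n$ almost everywhere. Then, for all
$0<\alpha<\beta$ and $k\geq1$,
\[
 \mu_g\Big\{\frac{b_n}{\sum_{j<n}g\circ T^j}\text{ has $k$ downcrossings of }
 (\alpha,\beta)\Big\}\leq Ce^{-c\gamma^4k}\,\mu_g(X).
\]
\end{theorem}

A subadditive sequence as in~\cite{RT} is the Birkhoff sum of $a_1^+$ minus such
a sequence $(b_n)$, and Theorem~\ref{thm:one} applies to both terms. It is thus
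a quantitative form of the theorem of Rugh and Thomine, as well as a ratio
version of~\cite[Theorem~1.2]{HoUp}. Its analogue in higher dimension is false,
so that the word ``separated'' cannot be removed from Theorem~\ref{thm:fluct},
even at the price of a slower decay.

\begin{proposition}\label{prop:example}
Let $d\geq2$ and let the norm be Euclidean. For all $0<\alpha<\beta$, $k\geq1$
and $\delta>0$, there are an ergodic measure-preserving $\Z^d$-action on a finite
set, a function $g>0$ and a non-negative super-additive sequence $(b_n)$ such that
\[
 \mu_g\Big\{\frac{b_n}{S_ng}\text{ has $k$ downcrossings of }(\alpha,\beta)\Big\}
 \geq(1-\delta)\,\mu_g(X).
\]
\end{proposition}

Several ideas are borrowed. Obtaining exponential growth by covering
alternately with sets of high and low ratio is the strategy of~\cite{KW,HoUp}.
That an arbitrary measure rarely concentrates near the boundaries of balls, and
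the use of angular separation to prove it, are due to Hochman~\cite{HoRatio}.
Our selection of balls is a variant of the one of Besicovitch and
Morse~\cite{Morse}. The main new ingredient is Lemma~\ref{lem:boundary}, a
first-moment boundary estimate in which every point has its own thickness and its
own scales. It allows us to cover balls of wildly different sizes by larger ones
while cutting very few of them.

\smallskip

Section~\ref{sec:lemmas} contains the covering lemmas, which involve no dynamics.
Theorems~\ref{thm:fluct} and~\ref{thm:one} and Proposition~\ref{prop:example} are
proved in Section~\ref{sec:fluct}, and Theorem~\ref{thm:Kingman} in
Section~\ref{sec:Kingman}.

\section{Main lemmas}\label{sec:lemmas}

We write $B(v,r)$ for the closed ball of $\R^d$ with centre $v$ and radius
$r\geq0$. By comparing volumes, a ball of radius $r$ contains at most
$(1+2r/s)^d$ points at mutual distances greater than $s$. Taking a maximal such
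subset of the unit sphere with $s=1/16$, we partition the sphere into at most
$J:=33^d$ sets of diameter at most $1/8$. We call them \emph{sectors}.
The sector of a vector $z\neq0$ is the one containing $z/\|z\|$.

\begin{lemma}\label{lem:sector}
Let $r\geq r'>0$ and $0\leq t\leq r'/16$. Let $z,v,v'\in\R^d$ satisfy
\[
 \big|\|z-v\|-r\big|\leq t,\qquad\big|\|z-v'\|-r'\big|\leq t .
\]
If $z-v$ and $z-v'$ have the same sector, then
\begin{equation}\label{eq:sector}
 \tfrac34r'\leq r-\|v-v'\|\leq\tfrac54r' .
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the unit vectors in the directions of $z-v$ and $z-v'$.
Then $v'-v$ is within $2t$ of $re-r'e'=(r-r')e+r'(e-e')$. Hence $\|v-v'\|$ differs
from $r-r'$ by at most $2t+r'/8\leq r'/4$.
\end{proof}

Consider a finite family of balls $B(z_i,\rho_i)$, $i\in I$, with weights
$w_i\geq0$. For $I'\subset I$, put $w(I'):=\sum_{i\in I'}w_i$.
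To a ball $Q=B(v,r)$ with $r>0$ we attach two sets of indices:
\[
 I(Q):=\{i:z_i\in Q\},\qquad
 \partial Q:=\big\{i:\ \big|\|z_i-v\|-r\big|\leq\rho_i\leq r/16\big\}.
\]
Given $\eta>0$, we call $Q$ \emph{$\eta$-thick} if
$w(\partial Q)\geq\eta\,w(I(Q))$.

\begin{lemma}\label{lem:boundary}
For each $i\in I$, let $\cR_i$ be a finite set of positive radii, any two of which
differ by a factor at least $2$. If $B(z_i,r)$ is $\eta$-thick for all $i\in I$
and $r\in\cR_i$, then
\[
 \sum_{i\in I}w_i\,|\cR_i|\leq\frac{J^2}{\eta}\,w(I).
\]
\end{lemma}

\begin{proof}
For a ball $Q=B(v,r)$ and a sector $\sigma$, let $\partial_\sigma Q$ be the set of
$l\in\partial Q$ such that $z_l-v$ has sector $\sigma$. To each pair $(i,r)$ with
$r\in\cR_i$, assign a sector $\sigma$ such that $Q=B(z_i,r)$ satisfies
$w(\partial_\sigma Q)\geq\eta\,w(I(Q))/J$.

\smallskip

Fix $\sigma$, and go through the pairs assigned to $\sigma$ in order of
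non-increasing radius. Keep a pair if its set $\partial_\sigma Q$ is disjoint from
those of the pairs already kept. By disjointness,
\begin{equation}\label{eq:kept}
 \sum_{Q\text{ kept}}w(I(Q))\leq\frac J\eta\,w(I).
\end{equation}
Let $(i,r')$ be any pair assigned to $\sigma$. There is a kept ball $Q=B(v,r)$ for
which~\eqref{eq:sector} holds with $v'=z_i$. Indeed, if the pair was kept, its own
ball will do. Otherwise $\partial_\sigma B(z_i,r')$ shares an index $l$ with
$\partial_\sigma Q$ for some $Q$ kept earlier, and Lemma~\ref{lem:sector} applies
with $z=z_l$ and $t=\rho_l$. Charge the pair $(i,r')$ to $Q$.

\smallskip

By~\eqref{eq:sector}, we have $i\in I(Q)$. Moreover, once $i$ and $Q$ are given,
\eqref{eq:sector} determines $r'$ up to a factor $5/3<2$, so at most one
$r'\in\cR_i$ is possible. The sum of $w_i$ over the pairs charged to $Q$ is
therefore at most $w(I(Q))$. Apply~\eqref{eq:kept} and sum over $\sigma$.
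\end{proof}

For the rest of this section, $\nu$ is a measure on $\Z^d$ giving each point a
finite positive mass, and $\nu(Q)$ means $\nu(Q\cap\Z^d)$. We treat two settings
together, each with its \emph{cells} and a transitive relation $\prec$.
\begin{itemize}
\item[(B)] Cells are the balls $B(u,n)\subset\R^d$ with $u\in\Z^d$ and $n\in\N$.
We write $B(u,n)\prec B(u,n')$ if $n'>100n$; only concentric balls are compared.
\item[(I)] Here $d=1$, and cells are the finite non-empty intervals of $\Z$.
We write $P\prec Q$ if $P\subset Q$ and $\nu(Q)\geq2\nu(P)$.
\end{itemize}
In both settings, lattice points are cells. A \emph{tower of height $K$} over a
cell $P$ is a sequence of cells $Q_1,\dots,Q_K$ with
$P\prec Q_1\prec\dots\prec Q_K$. A \emph{packing} is a finite, possibly empty,
family $\cP$ of pairwise disjoint cells. We denote its union by $[\cP]$ and its
mass by $\nu(\cP):=\nu([\cP])$. A cell $Q$ \emph{cuts} $P$ if it meets $P$ without
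containing it. Finally, set
\[
 D_0:=J+69^d+1,\qquad D:=16D_0J^2 .
\]

\begin{lemma}\label{lem:cover}
Let $0<\eps\leq1$ and $K\geq D/\eps^2$. Let $\cA$ be the union, with multiplicity,
of two packings $\cP$ and $\cL$. Suppose that a tower of height $K$ is given over
each member of $\cA$. Then there are packings $\cV_1,\dots,\cV_D$ made of cells of
these towers, and a subfamily $\cE\subset\cA$, such that:
\begin{itemize}
\item[(i)] each member of $\cA\setminus\cE$ is contained in a cell of
$\cV:=\bigcup_i\cV_i$, and is cut by no cell of $\cV$;
\item[(ii)] $\sum_{P\in\cE}\nu(P)\leq\eps M$, where
$M:=\max\{\nu(\cP),\nu(\cL),\nu(\cV_1),\dots,\nu(\cV_D)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each $P\in\cA$ the weight $\nu(P)$. The total weight is
$W:=\nu(\cP)+\nu(\cL)$, and $W\leq2M$ however the $\cV_i$ are chosen.

\smallskip

\emph{Setting} (B). Write $P=B(z_P,\rho_P)$, put $\eta:=\eps/(4D_0)$, and define
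thickness with respect to the weighted family $\cA$. Let $\cE_0$ consist of those
$P$ whose tower contains only $\eta$-thick balls. By Lemma~\ref{lem:boundary}, its
weight is at most $J^2W/(\eta K)\leq\eps M/2$.

For $P\notin\cE_0$, choose in its tower a ball $Q_P=B(z_P,r_P)$ which is not
$\eta$-thick. Let $P^*:=B(z_P,33\rho_P)\subset Q_P$. Go through these $P$ in order
of non-increasing $r_P$, and select $Q_P$ unless $P^*$ is contained in a ball
already selected. Let $\cV$ be the family of selected balls. For each
$P\notin\cE_0$, the ball $P^*$ lies in a selected ball of radius at least $r_P$.

\smallskip

We first split $\cV$ into packings. If $B(v,r)$ is selected before $Q_P=B(v',r')$,
then $P^*\not\subset B(v,r)$. Since $33\rho_P<r'/2$, this gives
\begin{equation}\label{eq:separation}
 \|v-v'\|>r-r'/2\geq r'/2 .
\end{equation}
Fix a selected ball $B(z,t)$, and consider the earlier selected balls $B(v,r)$
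which meet it. They satisfy $r\geq t$ and $r-t/2<\|z-v\|\leq r+t$. Among those with
$r\geq16t$, no two give the same sector to $z-v$, because~\eqref{eq:sector} would
contradict~\eqref{eq:separation}. Those with $r<16t$ have their centres in
$B(z,17t)$, at mutual distances greater than $t/2$, so there are at most $69^d$ of
them. Each selected ball thus meets fewer than $D_0$ earlier ones, and a greedy
colouring splits $\cV$ into $D_0$ packings. We take the other $\cV_i$ empty.

\smallskip

Suppose now that a selected ball $Q=Q_{P'}=B(v,r)$ cuts some $P\notin\cE_0$. Then
$\big|\|z_P-v\|-r\big|\leq\rho_P$. If $r<16\rho_P$, then
$(P')^*\subset Q\subset P^*$. But $P^*$ lies in a selected ball of radius at least
$r_P>r$, which was selected before $P'$ was examined, so $Q$ would have been
rejected. Hence $\rho_P\leq r/16$, that is, $P\in\partial Q$. The members of
$\cA\setminus\cE_0$ cut by a selected ball therefore weigh at most
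\[
 \sum_{Q\in\cV}w(\partial Q)\leq\eta\sum_{Q\in\cV}w(I(Q))\leq\eta D_0W\leq\eps M/2 .
\]
Adding them to $\cE_0$ gives $\cE$.

\smallskip

\emph{Setting} (I). Let $\cA'$ contain one copy of each member of $\cA$ which is
maximal for inclusion. We only use the towers over $\cA'$. Put $\eta:=\eps/32$, and
call a cell $Q$ of such a tower \emph{bad} if it cuts some $P'\in\cA'$ with
$\nu(P')>\eta\,\nu(Q)$. As $Q$ strictly contains a maximal member of $\cA$, it is
not contained in $P'$, so it contains an endpoint of $P'$.

Fix $P'\in\cA'$ and $t=2^{-s}\nu(P')/\eta$ with $s\in\N$. A tower has at most one
cell with mass in $[t/2,t)$. The tower cells of mass less than $t$ which contain an
endpoint of $P'$ have a union of mass at most $4t$. Since no point lies in more than
two members of $\cA$, the members contained in this union weigh at most $8t$.
Summing over $s$ and $P'$,
\[
 \sum_{P\in\cA'}\nu(P)\cdot\#\{\text{bad cells in the tower over }P\}\leq16W/\eta .
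\]
So the family $\cE_0$ of those $P\in\cA'$ with only bad cells above them weighs at
most $16W/(\eta K)\leq\eps M/4$, because $D\geq4096$.

Over every other $P\in\cA'$, choose a cell which is not bad. Let $\cV$ be a minimal
subfamily of the chosen cells with the same union. If we order $\cV$ by left
endpoints, minimality shows that the intervals of odd rank form a packing $\cV_1$,
and those of even rank a packing $\cV_2$. We take the other $\cV_i$ empty.
An interval cut by $Q$ contains an endpoint of $Q$. Hence each $Q\in\cV$ cuts at
most four members of $\cA'$, each of mass at most $\eta\,\nu(Q)$. The family $\cE_1$
of the members of $\cA'$ cut by a cell of $\cV$ thus weighs at most
$8\eta M=\eps M/4$.

Let $\cE$ consist of the members of $\cA$ contained in a member of
$\cE_0\cup\cE_1$. It weighs at most $2(\eps M/4+\eps M/4)=\eps M$. Any other member
of $\cA$ lies in some $P\in\cA'\setminus(\cE_0\cup\cE_1)$. This $P$ meets a cell of
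$\cV$, and is contained in every cell of $\cV$ which it meets. This proves (i).
\end{proof}

As few cells are cut, a packing can be improved by exchanging some of its cells
for larger ones.

\begin{lemma}\label{lem:exchange}
Under the hypotheses of Lemma~\ref{lem:cover}, let $p$ be the largest mass of a
packing made of cells of $\cP$ and of the towers. Then
\[
 p\geq\nu(\cP)+\frac1D\,\nu\big([\cL]\setminus[\cP]\big)-2\eps\max\{\nu(\cL),p\}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover}, and note that $M\leq\max\{\nu(\cL),p\}$. The cells of
$\cV$ cover $[\cL]$ up to a mass $\eps M$, so for some $i$,
\[
 \nu\big([\cV_i]\setminus[\cP]\big)\geq
 \frac1D\,\nu\big([\cL]\setminus[\cP]\big)-\eps M .
\]
Add to $\cV_i$ the cells of $\cP$ disjoint from $[\cV_i]$. The result is a packing
which, by (i), covers every cell of $\cP$ outside $\cE$. Its mass is at least
$\nu([\cV_i]\setminus[\cP])+\nu(\cP)-\eps M$.
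\end{proof}

\begin{corollary}\label{cor:Vitali}
For each $0<\delta<1$ there is an integer $K_\delta$, depending only on $\delta$ and
$d$, with the following property. If $E\subset\Z^d$ is finite and a tower of height
$K_\delta$ is given over each point of $E$, then some packing made of cells of these
towers has mass at least $(1-\delta)\nu(E)$.
\end{corollary}

\begin{proof}
Let $\eps:=\delta/(4D)$, $K:=\lceil D/\eps^2\rceil$, $s:=\lceil2D/\delta\rceil$ and
$K_\delta:=sK$. Let $p_j$ be the largest mass of a packing taken from the first $jK$
levels of the towers, with $p_0=0$. Suppose that $p_s<(1-\delta)\nu(E)$. For $j<s$,
apply Lemma~\ref{lem:exchange} to a packing $\cP$ realizing $p_j$, to the packing
$\cL$ of the points of $E$, and to the levels $jK+1,\dots,(j+1)K$. We get
\[
 p_{j+1}\geq p_j+\Big(\frac\delta D-2\eps\Big)\nu(E)=p_j+\frac{\delta}{2D}\,\nu(E).
\]
Hence $p_s\geq\nu(E)$, a contradiction.
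\end{proof}

A function $F$ from cells to $[0,+\infty]$ is called \emph{super-additive} if
$F(Q)\geq\sum_{P\in\cP}F(P)$ for every cell $Q$ and every packing $\cP$ with
$[\cP]\subset Q$. Both fluctuation inequalities come from the next lemma.

\begin{lemma}[Main lemma]\label{lem:main}
Let $F$ be super-additive and let $E\subset\Z^d$ be finite. Suppose that for each
$u\in E$ there are cells
\[
 \{u\}\prec H_1(u)\prec L_1(u)\prec\dots\prec H_k(u)\prec L_k(u)
\]
with $F(H_j(u))\geq\beta\,\nu(H_j(u))$ and $F(L_j(u))\leq\alpha\,\nu(L_j(u))$ for
all $j$. Then, with $c_0:=2^{-14}D^{-7}$,
\[
 \nu(E)\leq4D\,e^{-c_0\gamma^3k}\;\nu\Big(\bigcup_{u\in E}L_k(u)\Big).
\]
\end{lemma}

\begin{proof}
Put $\eps:=\gamma/(16D^2)$ and $K:=\lceil D/\eps^2\rceil$. Let $p_j$ be the largest
mass of a packing made of cells $H_i(u)$ with $i\leq j$ and $u\in E$.

\smallskip

We begin with an observation. Apply Lemma~\ref{lem:cover} to a single packing $\cP$,
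the second one being empty, and let $\ell:=\max_i\nu(\cV_i)$. Then
\begin{equation}\label{eq:best}
 \ell\geq\frac{M}{2D},\qquad\text{where }M=\max\{\nu(\cP),\ell\}.
\end{equation}
This is clear if $M=\ell$, and otherwise follows from $D\ell\geq(1-\eps)\nu(\cP)$.
Taking for $\cP$ the points of $E$, with the towers $H_1(u),\dots,H_K(u)$, we find
that $p_K\geq\nu(E)/(2D)$ if $k\geq K$.

\smallskip

We claim that, for $j\geq1$ and $j+2K\leq k$,
\begin{equation}\label{eq:growth}
 p_{j+2K}\geq(1+2\eps)\,p_j .
\end{equation}
Let $\cP$ realize $p_j$. Over each of its cells $H_i(u)$, put the tower
$L_{j+1}(u),\dots,L_{j+K}(u)$, and apply Lemma~\ref{lem:cover} to $\cP$ alone. Let
$\cL$ be the heaviest of the resulting packings, and let $\ell=\nu(\cL)$ and $M$ be as
in~\eqref{eq:best}. For $Q\in\cL$, super-additivity gives
\[
 \beta\sum_{P\in\cP,\ P\subset Q}\nu(P)\leq F(Q)\leq\alpha\,\nu(Q).
\]
The cells of $\cP$ cut by a cell of $\cL$ have total mass at most $\eps M$. Therefore
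$\nu([\cL]\cap[\cP])\leq(1-\gamma)\ell+\eps M$, and by~\eqref{eq:best},
\[
 \frac1D\,\nu\big([\cL]\setminus[\cP]\big)\geq\frac{\gamma\ell-\eps M}{D}
 \geq\Big(\frac{\gamma}{2D^2}-\eps\Big)M=7\eps M .
\]
Each cell of $\cP$ or $\cL$ comes from some $u\in E$. Put over it the tower
$H_{j+K+1}(u),\dots,H_{j+2K}(u)$. Lemma~\ref{lem:exchange} yields
\[
 p_{j+2K}\geq p_j+7\eps M-2\eps\,(M+p_{j+2K}).
\]
Since $M\geq p_j$, we obtain $(1+2\eps)p_{j+2K}\geq(1+5\eps)p_j\geq(1+2\eps)^2p_j$,
which is~\eqref{eq:growth}.

\smallskip

If $k\geq K$, we can apply~\eqref{eq:growth} at least $k/(2K)-3/2$ times, starting
from $j=K$. As $1+2\eps\geq e^\eps$ and $e^{3\eps/2}\leq2$,
\[
 \nu\Big(\bigcup_{u\in E}L_k(u)\Big)\geq\frac{1}{4D}\,e^{\eps k/(2K)}\,\nu(E).
\]
This also holds for $k<K$, because the union contains $E$. Finally,
$\eps/(2K)\geq\eps^3/(4D)=c_0\gamma^3$.
\end{proof}

\section{Proof of the fluctuation inequalities}\label{sec:fluct}

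We pass from $\Z^d$ to $X$ by Calder\'on's transference argument~\cite{Calderon}.
Let $(b_n)_{n\geq0}$ be non-negative and super-additive, and put $R_n:=b_n/S_ng$.
After discarding an invariant null set, we may assume that $g$ and the $\omega_u$ are
everywhere finite and positive, that
$\omega_{u+v}=\omega_u\cdot\omega_v\circ T^u$ everywhere, and that the countably many
super-additivity inequalities hold everywhere. For $x\in X$, define
\[
 \nu_x(\{u\}):=\hT^ug(x),\qquad F_x(B(u,n)):=\hT^ub_n(x).
\]
Then
\begin{equation}\label{eq:dictionary}
 \nu_x(B(u,n))=\omega_u(x)\,S_ng(T^ux),\qquad
 \frac{F_x(B(u,n))}{\nu_x(B(u,n))}=R_n(T^ux).
\end{equation}
The function $F_x$ is super-additive in setting (B). Indeed, a packing inside a ball
can be completed by single points to a partition of the lattice points of that ball,
and $b_0\geq0$. For $Y\in\cB$ and $m\in\N$, let
$E_m^Y(x):=\{u\in B_m:T^ux\in Y\}$. Since $\nu_x(E_m^Y(x))=S_m(\bfone_Yg)(x)$,
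\begin{equation}\label{eq:transfer}
 \int_X\nu_x\big(E_m^Y(x)\big)\dd\mu(x)=|B_m|\,\mu_g(Y).
\end{equation}
We shall also use that $|B_{m+N}|/|B_m|\to1$ as $m\to\infty$, for each fixed $N$.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
We may assume that $k':=\lfloor k/7\rfloor\geq1$. Let $Y$ be the set of points at which
$(R_n)$ has $k$ separated downcrossings with $n_{2k}\leq N$. At such a point, keep the
radii $n_1,n_8,n_{15},\dots$. There are at least $2k'$ of them, their indices are
alternately odd and even, and each is at least $2^7>100$ times the previous one.
By~\eqref{eq:dictionary}, Lemma~\ref{lem:main} applies in setting (B) to $\nu_x$, $F_x$
and $E_m^Y(x)$, with $k'$ in place of $k$. All the balls involved lie in $B(0,m+N)$, so
\[
 \nu_x\big(E_m^Y(x)\big)\leq4De^{-c_0\gamma^3k'}S_{m+N}g(x).
\]
Integrating and using~\eqref{eq:transfer},
\[
 |B_m|\,\mu_g(Y)\leq4De^{-c_0\gamma^3k'}\,|B_{m+N}|\,\mu_g(X).
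\]
Divide by $|B_m|$, let $m\to\infty$, and then let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
In this proof only, $S_ng:=\sum_{j<n}g\circ T^j$. Removing a null set and all its
preimages, we may assume that $0<g<+\infty$ and that super-additivity holds everywhere.
For $u\geq0$, put $\nu_x(\{u\}):=g(T^ux)$ and $F_x([u,u+n)):=b_n(T^ux)$. Only intervals
of $\N$ will be involved, and on these $F_x$ is super-additive because the $b_n$ are
non-negative.

\smallskip

Let $Y$ be the set of points having $k$ downcrossings with $n_{2k}\leq N$. The sequence
$(b_n)$ is non-decreasing, so at such a point we have, for odd $j$,
\[
 \beta\,S_{n_j}g\leq b_{n_j}\leq b_{n_{j+1}}\leq\alpha\,S_{n_{j+1}}g .
\]
Let $q:=\lceil1/\gamma\rceil$, so that $(\beta/\alpha)^q\geq(1+\gamma)^q\geq2$. Then
$S_{n_j}g$ at least doubles when $j$ increases by $2q$. Keep the times $n_j$ for which
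$j$ is a multiple of $2q+1$. These indices are alternately odd and even, and there are
at least $2k'$ of them, where $k':=\lfloor k/(2q+1)\rfloor\geq\gamma k/5-1$. We may
assume that $k'\geq1$.

If $T^ux\in Y$, the intervals $[u,u+n_j)$ given by the times kept at $T^ux$ form a tower
over $\{u\}$ in setting (I). Lemma~\ref{lem:main}, applied to
$\{0\leq u<m:T^ux\in Y\}$, gives
\[
 S_m(\bfone_Yg)\leq4De^{-c_0\gamma^3k'}S_{m+N}g .
\]
Integrate, divide by $m$, and let $m\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{remark}
If $\mu$ is an invariant probability and $g\equiv1$, then $|B_n|$ grows by a factor at
least $\beta/\alpha$ during each downcrossing. Only boundedly many downcrossings then fit
between $n$ and $2n$, so Theorem~\ref{thm:fluct} bounds all downcrossings, as
in~\cite{KW,HoUp}.
\end{remark}

\begin{remark}
The decay in $k$ cannot be faster than exponential. Let $\Z^d$ act on itself, with the
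counting measure. Choose $v_0=0,v_1,\dots,v_{2k}$ with rapidly increasing norms, put
$g(v_j)=M^j$ with $M:=4\beta/\alpha$, and give the other points a very small total mass.
Let $f=2\beta g$ at the $v_j$ with $j$ odd, and $f=0$ elsewhere. Then $S_nf/S_ng$ has $k$
separated downcrossings at the origin, which carries a fraction at least $M^{-2k}/2$ of
$\mu_g$. We do not claim that the powers of $\gamma$ in our bounds are optimal.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix integers $M\geq4\beta/\alpha$ and $m>M^k/\delta$. In $\Z^2\subset\Z^d$, consider the
points
\[
 y_n:=s_n\,(n+1,-1),\qquad z_n:=t_n\,(1,n),\qquad1\leq n\leq m .
\]
The positive integers $s_1,t_1,s_2,t_2,\dots$ are chosen in this order, each one large
in terms of $m$ and of its predecessors. The scalar products of $(1,n)$ with $y_n$, with
$z_l$ and with $y_l$ are respectively $s_n$, $t_l(1+ln)$ and $s_l(l+1-n)$. They are thus
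positive and strictly decreasing along $y_n,z_{n-1},\dots,z_1$, and non-positive for the
$y_l$ with $l<n$. Moreover,
\[
 \|z_n-v\|^2=\|z_n\|^2-2t_n\langle v,(1,n)\rangle+\|v\|^2 .
\]
So, for $t_n$ large, among the points chosen before $z_n$ a larger scalar product means
a smaller distance to $z_n$. The points chosen after $z_n$ can be taken farther from
$z_n$ than all of these. The points nearest to $z_n$ are therefore
\[
 z_n,\ y_n,\ z_{n-1},\ z_{n-2},\ \dots,\ z_1,
\]
at strictly increasing distances, and all the others are strictly farther away.

Let $Y:=\{y_1,\dots,y_m\}$ and $Z:=\{z_1,\dots,z_m\}$. After dilating the configuration
by a large integer, we find positive integer radii $r(n,1)<\dots<r(n,n)$ such that
$B(z_n,r(n,j))$ contains exactly one point of $Y$ and exactly $j$ points of $Z$.

\smallskip

Take $q$ so large that none of these balls meets a translate of $Y\cup Z$ by a non-zero
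element of $q\Z^d$. Let $\Z^d$ act by translations on $X:=(\Z/q\Z)^d$, with the counting
measure. For a small $\eta>0$, put
\[
 g:=\bfone_Z+\eta,\qquad
 \varphi(t):=2\beta M^{\min\{k,\lfloor\log_Mt\rfloor\}},\qquad
 b_r:=S_r\bfone_Y\cdot\varphi(S_rg).
\]
The sequence $(b_r)$ is super-additive, because its first factor is additive and
non-negative, while its second factor does not increase when a ball is replaced by a
subset.

If $\eta$ is small enough, then for $r=r(n,j)$ we have $S_r\bfone_Y(z_n)=1$ and
$j\leq S_rg(z_n)<j+1$. Let $n\geq M^k$ and $0\leq i<k$. For $j=M^i$, the ratio
$b_r/S_rg$ at $z_n$ is at least $2\beta M^i/(M^i+1)\geq\beta$. For $j=M^{i+1}-1$, it is
at most $2\beta M^i/(M^{i+1}-1)\leq4\beta/M\leq\alpha$. So there are $k$ downcrossings at
each $z_n$ with $n\geq M^k$. These points carry a fraction at least
$(m-M^k)/(m+\eta q^d)$ of $\mu_g$, which exceeds $1-\delta$ for small $\eta$.
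\end{proof}

This example uses the curvature of the sphere. We do not know whether all downcrossings
can be counted for the supremum norm when $d\geq2$.

\section{Kingman, non-singular $\Z^d$ version}\label{sec:Kingman}

We keep the notation introduced at the start of Section~\ref{sec:fluct}. To identify the
limit, we need a lemma of Chacon--Ornstein type. For free ergodic actions it is
essentially~\cite[Theorem~2]{HoRatio}; Lemma~\ref{lem:boundary} gives a short proof in
general.

\begin{lemma}\label{lem:CO}
For each $N\in\N$, we have $S_{n+N}g/S_ng\to1$ almost everywhere.
\end{lemma}

\begin{proof}
It suffices to show that $S_{n-1}g/S_ng\to1$. Fix $\eta>0$ and $K,N\geq1$. Let $Y$ be the
set of points at which $S_ng-S_{n-1}g\geq\eta S_ng$ for $K$ radii $n\in[16,N]$, each at
least twice the previous one. Given $x$, consider the balls $B(u,1)$, $u\in B_{m+N}$, with
the weights $\nu_x(\{u\})$. By~\eqref{eq:dictionary}, each $u\in E_m^Y(x)$ is the centre
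of $K$ balls which are $\eta$-thick and have such radii. Lemma~\ref{lem:boundary} gives
\[
 K\,\nu_x\big(E_m^Y(x)\big)\leq\frac{J^2}{\eta}\,S_{m+N}g(x).
\]
Integrating and letting $m\to\infty$, we get $\mu_g(Y)\leq J^2\mu_g(X)/(\eta K)$. Now let
$N\to\infty$ and then $K\to\infty$. We find that, almost everywhere,
$S_ng-S_{n-1}g\geq\eta S_ng$ for only finitely many $n$.
\end{proof}

As in~\cite{RT}, we first deal with non-negative super-additive sequences. The averaging
over translates of a tiling in the proof below is classical (cf.~\cite{AK,RT}). Since
balls need not tile, we use Corollary~\ref{cor:Vitali} to produce an almost tiling.

\begin{proposition}\label{prop:super}
Let $(b_n)_{n\geq0}$ be non-negative and super-additive. Then $b_n/S_ng$ converges almost
everywhere to an invariant function $h$ with values in $[0,+\infty]$. For every invariant
$A\in\cB$,
\[
 \int_Ahg\dd\mu=\lim_{n\to\infty}\frac1{|B_n|}\int_Ab_n\dd\mu\in[0,+\infty].
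\]
For the supremum norm, the last limit is also the supremum over $n$.
\end{proposition}

\begin{proof}
The measures $\mu$ and $\mu_g$ are equivalent. Theorem~\ref{thm:fluct}, applied to all
rational $0<\alpha<\beta$, thus shows that $h:=\lim R_n$ exists almost everywhere.

Let $u\in\Z^d$, and let $N\geq\|u\|$ be an integer. Then
$B(u,n)\subset B(0,n+N)\subset B(u,n+2N)$, whence
\[
 R_{n+N}(x)\geq\frac{F_x(B(u,n))}{\nu_x(B(u,n+2N))}=\frac{b_n}{S_{n+2N}g}(T^ux).
\]
By Lemma~\ref{lem:CO}, $h\geq h\circ T^u$ almost everywhere. The same holds for $-u$, so
$h$ is invariant almost everywhere. Discarding an invariant null set, we may assume that
the convergence and the invariance hold everywhere.

\smallskip

We next show that, for every invariant $A$,
\begin{equation}\label{eq:upper}
 \int_Ahg\dd\mu\leq\liminf_{n\to\infty}\frac1{|B_n|}\int_Ab_n\dd\mu .
\end{equation}
Suppose first that $h>t$ on $A$, for a constant $t>0$. Fix $0<\delta<1$. Let $Y$ be the
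set of points of $A$ at which $R_n\geq t$ for $K_\delta$ radii $n\in[1,N]$, each more than
$100$ times the previous one. Corollary~\ref{cor:Vitali} provides a packing inside
$B(0,m+N)$, of $\nu_x$-mass at least $(1-\delta)\nu_x(E_m^Y(x))$, whose cells satisfy
$F_x(Q)\geq t\,\nu_x(Q)$. Hence
\[
 b_{m+N}(x)\geq t(1-\delta)\,\nu_x\big(E_m^Y(x)\big).
\]
The right-hand side vanishes outside $A$. Integrating over $A$ and
using~\eqref{eq:transfer}, we see that the lower limit in~\eqref{eq:upper} is at least
$t(1-\delta)\mu_g(Y)$. As $N\to\infty$, the set $Y$ increases to $A$, and $\delta$ is
arbitrary. The lower limit is therefore at least $t\mu_g(A)$.

For a general $A$, it follows that the lower limit is at least $\sum_it_i\,\mu_g(A_i)$
whenever the $A_i$ are finitely many disjoint invariant subsets of $A$ with $h>t_i>0$ on
$A_i$. Since $h$ is invariant, the supremum of these sums is $\int_Ahg\dd\mu$. This
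proves~\eqref{eq:upper}.

\smallskip

For a measurable $f\geq0$, let $h_f$ be the limit obtained for the sequence $(S_nf)$.
Suppose that $f\leq Mg$ for a constant $M$. Then $h_{Mg-f}=M-h_f$, and~\eqref{eq:upper}
applied to $f$ and to $Mg-f$ gives two opposite inequalities. Thus
$\int_Ah_fg\dd\mu=\int_Af\dd\mu$. We deduce that, for any measurable
$f:X\to[0,+\infty]$ and $N\in\N$,
\begin{equation}\label{eq:minorant}
 b_{n+N}\geq S_nf\ \text{ for all }n
 \quad\Longrightarrow\quad\int_Ahg\dd\mu\geq\int_Af\dd\mu .
\end{equation}
Indeed, Lemma~\ref{lem:CO} gives $h\geq h_{\min\{f,Mg\}}$, and we let $M\to\infty$ using
monotone convergence.

\smallskip

We now construct such a function $f$. Let
$0<t<\limsup_n|B_n|^{-1}\int_Ab_n\dd\mu$ and $0<\delta<1/2$. Choose $K_\delta$ positive
radii $n$ with $\int_Ab_n\dd\mu\geq t|B_n|$, each more than $100$ times the previous one.
Let $N$ be the largest of them, and let $N'$ be an integer with
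$B(0,N)\subset[-N',N']^d$. Apply Corollary~\ref{cor:Vitali} to the counting measure and to
$E=\{0,\dots,m-1\}^d$, with these radii at every point. We get disjoint balls $B(v_i,k_i)$
in $[-N',m-1+N']^d$. With $q:=m+2N'$ and $m$ large enough,
\[
 \sum_i|B_{k_i}|\geq(1-\delta)m^d\geq(1-2\delta)q^d .
\]
For each $v\in\{0,\dots,q-1\}^d$, the balls $B(u,k_i)$, for all $i$ and all
$u\in v+v_i+q\Z^d$, are pairwise disjoint. Those with $u\in B_n$ lie in $B(0,n+N)$, so
\[
 b_{n+N}\geq\sum_i\ \sum_{u\in B_n\cap(v+v_i+q\Z^d)}\hT^ub_{k_i}.
\]
Averaging over $v$ gives $b_{n+N}\geq S_nf$ with $f:=q^{-d}\sum_ib_{k_i}$.
By~\eqref{eq:minorant}, $\int_Ahg\dd\mu\geq(1-2\delta)t$. As $t$ and $\delta$ are
arbitrary,
\[
 \int_Ahg\dd\mu\geq\limsup_{n\to\infty}\frac1{|B_n|}\int_Ab_n\dd\mu ,
\]
an inequality which is trivial if the upper limit is zero. With~\eqref{eq:upper}, this
proves the formula.

\smallskip

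For the supremum norm and any $k\in\N$, the balls $B(u,k)$ with $u\in(2k+1)\Z^d$ are
disjoint, and $|B_k|=(2k+1)^d$. The same averaging gives $b_{n+k}\geq S_n(b_k/|B_k|)$.
By~\eqref{eq:minorant}, every term $|B_k|^{-1}\int_Ab_k\dd\mu$ is at most the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kingman}]
Partitioning $B_n$ into points shows that $a_n\leq S_na_0^+$. Both $(S_na_0^+)$ and
$b_n:=S_na_0^+-a_n$ are therefore non-negative super-additive sequences, and
Proposition~\ref{prop:super} applies to each. For the first one,
\[
 \frac1{|B_n|}\int_AS_na_0^+\dd\mu=\int_Aa_0^+\dd\mu<+\infty
\]
for all $n$ and all invariant $A$. The limit of $S_na_0^+/S_ng$ is thus
$\mu_g$-integrable, and in particular finite almost everywhere. The conclusions for
$a_n=S_na_0^+-b_n$ follow by taking differences.
\end{proof}

\end{document}
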